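# A short proof of uniqueness for subtwisted optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that, for a subtwisted cost and an absolutely continuous source, the optimal transport plan is unique and lies on a numbered limb system with two limbs. The proof uses no Kantorovich duality, no theorem on almost everywhere differentiability, and no criterion for extremality of measures. Independently, we give a short proof that a measurable numbered limb system carries at most one measure with given marginals. These are the two main theorems of Ahmad, Kim and McCann, *Optimal transportation, topology and uniqueness*.

## 1. Introduction

Let $\Gamma(\mu,\nu)$ be the set of non-negative Borel measures on $X\times Y$ with marginals $\mu$ and $\nu$. Its elements are called *plans*. A plan is *optimal* for a cost $c$ if it minimizes $\int c\,d\gamma$. A measure is *carried* by a set if the complement of that set has outer measure zero. The projections are $\pi_X$ and $\pi_Y$. The *antigraph* of a partial map $f$ from $Y$ to $X$ is $\{(f(y),y):y\in\operatorname{Dom}f\}$.

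Let $X$ be a second countable differentiable manifold without boundary, and put
$$g_{y,y'}(x)=c(x,y)-c(x,y').$$
The cost is *subtwisted* if, whenever $y\ne y'$, each critical point of $g_{y,y'}$ is either its only global minimum point or its only global maximum point.

**Theorem 1.** *Let $X$ be as above and let $Y$ be a Polish space. Let $\mu,\nu$ be Borel probability measures on $X,Y$, with $\mu$ absolutely continuous in each chart. Let $c:X\times Y\to\mathbb R$ be continuous, bounded below, and differentiable in $x$, with $d_xc$ jointly continuous. Suppose that $c$ is subtwisted and that some plan has finite cost.*

*Then there is exactly one optimal plan. It is carried by $G\cup A$, where, for some Borel set $B\subset Y$,*

- *$G\subset X\times B$ is a Borel set which is the graph of a partial map;*
- *$A\subset X\times(Y\setminus B)$ is a Borel set which is the antigraph of a partial map.*

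Such a union is a numbered limb system with at most two limbs: in the notation of Section 3, take $I_0=B$, $I_1=X$ and $I_2=Y\setminus B$.

Theorem 1 contains [1, Theorem 5.1]. That theorem assumes in addition that $Y$ is a manifold, that $c$ is bounded and $C^1$, and that $d_xc$ is locally bounded in $x$ uniformly in $y$. Manifolds with boundary are also covered, since $\partial X$ is $\mu$-null and can be deleted.

### Earlier proofs

The subtwist condition and the uniqueness theorem are due to Chiappori, McCann and Nesheim [4]. They followed work of Gangbo and McCann on the quadratic cost between convex surfaces [6]. Ahmad, Kim and McCann [1] streamlined the proof. They take optimal dual potentials, apply Rademacher's theorem, split the contact set into two limbs, and prove that the limbs are Borel. They then apply their extension of a theorem of Hestir and Williams [7] on numbered limb systems.

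Moameni [9] and Moameni and Rifford [10] later found other criteria for extremality and uniqueness. Ahmadpoor and Moameni [2, Section 5] treat subtwisted costs on compact domains with the "$c$-extreme" criterion of [10]. This route also starts from dual potentials and ends by invoking a separate uniqueness theorem.

For *twisted* costs, where $g_{y,y'}$ has no critical points, proofs without duality are known. See Champion and De Pascale [3] and Li, Magnabosco and Schultz [8].

### What is new

The contribution is the proof; the weaker hypotheses are a by-product. The main simplification is the choice of limbs. Earlier arguments compare the destinations of each source $x$ and single one out. We instead let $B$ be the set of destinations served by more than one source. This set is a projection of a $\sigma$-compact set, so it is Borel, and it defines both limbs at once.

| Task | In [1] | Here |
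|---|---|---|
| Locate the optimal plans | Duality, with existence of optimal potentials | Exchange of two partners |
| Obtain critical points | Lipschitz estimate and Rademacher's theorem | A Borel set meeting each line in a fixed direction at most once is null |
| Show the limbs are Borel | Marked points, and a lemma from [4] on measurability of infima | One projection |
| Prove uniqueness | A lemma on measures on graphs, and the limb system theorem | Two identities for compact sets |

None of the ingredients in the middle column is used. Beyond calculus and Fubini's theorem, we need two textbook facts.

- **Prokhorov's theorem.** A tight, weakly closed set of probability measures on a Polish space is weakly compact. This is used only for existence.
- **Inner regularity.** For a finite Borel measure on a Polish space, the measure of a measurable set is the supremum of the measures of its compact subsets.

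Recall also that $\sigma$-compact subsets of metric spaces are Borel. They remain $\sigma$-compact under continuous images, finite products, and intersection with open or closed sets.

Section 3 proves the other main theorem of [1], on general limb systems. Sections 2 and 3 are independent.

## 2. Proof of Theorem 1

### Step 0. Existence and the exchange inequality

This step is classical (see [5]) and is included for completeness.

The set $\Gamma(\mu,\nu)$ is tight and weakly closed, hence compact. The total cost is the supremum of the continuous functionals $\int\min(c,n)\,d\gamma$, so it is lower semicontinuous. Thus an optimal plan exists.

Let $\gamma,\gamma'$ be optimal plans. Then $\bar\gamma=(\gamma+\gamma')/2$ is optimal. We claim that any two points $(x,y),(x',y')$ of its support satisfy
$$c(x,y)+c(x',y')\le c(x,y')+c(x',y).$$
If not, the two points have neighbourhoods $W,W'$ such that on $W\times W'$ the four terms are bounded and the opposite strict inequality holds. Let $\alpha,\beta$ be the normalized restrictions of $\bar\gamma$ to $W,W'$, and denote their marginals by subscripts. For small $\varepsilon>0$,
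$$\bar\gamma-\varepsilon(\alpha+\beta)+\varepsilon(\alpha_X\otimes\beta_Y+\beta_X\otimes\alpha_Y)$$
is a plan. Integrating the strict inequality against $\alpha\otimes\beta$ shows that it is cheaper than $\bar\gamma$, a contradiction.

By inner regularity, the support of $\bar\gamma$ contains a $\sigma$-compact set $S$ that carries $\bar\gamma$, and hence both $\gamma$ and $\gamma'$. Call $x$ and $y$ *partners* if $(x,y)\in S$. The inequality above reads
$$g_{y,y'}(x)\le g_{y,y'}(x')\qquad\text{for all }(x,y),(x',y')\in S.\tag{1}$$

### Step 1. Two partners give a critical point

*There is a $\mu$-null Borel set $N$ such that, if $x\notin N$ has partners $y,y'$, then $x$ is a critical point of $g_{y,y'}$.*

Fix a countable atlas of $X$ and a countable base of $Y$. Consider an open coordinate box $Q$ with rational vertices, a coordinate index $i$, and basic open sets $U,V\subset Y$, such that
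$$\partial_i g_{u,v}<0\ \text{ on }Q\qquad\text{for all }u\in U,\ v\in V.\tag{2}$$
The points of $Q$ with a partner in $U$ and a partner in $V$ form the Borel set
$$E=\pi_X\big(S\cap(Q\times U)\big)\cap\pi_X\big(S\cap(Q\times V)\big).$$
Suppose $E$ contains both $x$ and $x'=x+te_i$, with $t>0$. Choose a partner $u\in U$ of $x$ and a partner $v\in V$ of $x'$. Then (2) gives $g_{u,v}(x')<g_{u,v}(x)$, contradicting (1). So $E$ meets each line parallel to $e_i$ at most once. By Fubini's theorem it is Lebesgue null, and hence $\mu(E)=0$.

Let $N$ be the union of these countably many sets $E$. Suppose $x$ has partners $y,y'$ and $dg_{y,y'}(x)\neq0$. After exchanging $y$ and $y'$ if necessary, $\partial_ig_{y,y'}(x)<0$ for some $i$. By continuity of $d_xc$, condition (2) holds for some $Q\ni x$, $U\ni y$ and $V\ni y'$. Hence $x\in N$.

### Step 2. The two limbs

Let $B$ be the set of points of $Y$ with at least two partners. It is Borel, being a projection of the $\sigma$-compact set
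$$\{(x,y,x',y')\in S\times S:\ y=y',\ x\ne x'\}.$$

*Each $x\notin N$ has at most one partner in $B$.*

Indeed, let $y\neq y'$ be partners of $x$. By Step 1, $x$ is a critical point of $g_{y,y'}$. By the subtwist condition, after exchanging $y$ and $y'$ if necessary, $x$ is the only global maximum point of $g_{y,y'}$. Then (1) forces every partner $x'$ of $y'$ to equal $x$. So $y'\notin B$, which proves the claim.

Define the disjoint Borel sets
$$G=S\cap\big((X\setminus N)\times B\big),\qquad A=S\cap\big(X\times(Y\setminus B)\big).$$
By the claim, $G$ is a graph. By the definition of $B$, $A$ is an antigraph. Since $S\setminus(G\cup A)\subset N\times Y$, the set $G\cup A$ carries both $\gamma$ and $\gamma'$.

### Step 3. Uniqueness

If $K\subset A$ is compact, the cylinder $X\times\pi_Y(K)$ meets $G\cup A$ exactly in $K$. Therefore
$$\gamma(K)=\nu(\pi_Y(K))=\gamma'(K).$$
By inner regularity, $\gamma$ and $\gamma'$ agree on all Borel subsets of $A$.

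If $K\subset G$ is compact, the cylinder $C=\pi_X(K)\times Y$ meets $G$ exactly in $K$. Therefore
$$\gamma(K)=\mu(\pi_X(K))-\gamma(A\cap C)=\mu(\pi_X(K))-\gamma'(A\cap C)=\gamma'(K).$$
So the two plans agree on all Borel subsets of $G$ as well, and $\gamma=\gamma'$. ∎

**Sources of the ideas.** Step 1 is the classical proof that a monotone function has only countably many jumps, applied along coordinate lines. Using monotonicity in place of potentials follows [3, 8]. The observation in Step 2 that a strict extremum leaves a destination with only one partner comes from [1, 4].

## 3. General numbered limb systems

As in [1, Definition 4.1], let $X,Y$ be Borel subsets of Polish spaces. A *numbered limb system* is given by partitions
$$X=I_1\sqcup I_3\sqcup\cdots,\qquad Y=I_0\sqcup I_2\sqcup\cdots$$
and maps $f_k:D_k\to I_{k-1}$ with $D_k\subset I_k$, for $k\ge1$. The parts may be empty, and these sets and maps are not assumed measurable. Set
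$$
\begin{array}{llll}
p_k=\pi_X,& m_k=\mu,& F_k(x)=(x,f_k(x))&\text{for odd }k,\\[2pt]
p_k=\pi_Y,& m_k=\nu,& F_k(y)=(f_k(y),y)&\text{for even }k.
\end{array}
$$
The $k$-th *limb* is $L_k=F_k(D_k)$, and the system is $S=\bigcup_{k\ge1}L_k$.

The following is [1, Theorem 4.2 and Corollary 4.3]. The case of Borel limbs in the unit square with Lebesgue marginals is due to Hestir and Williams [7].

**Theorem 2.** *Let $\mu,\nu$ be $\sigma$-finite Borel measures on $X,Y$. Suppose each limb is $\gamma$-measurable for every $\gamma\in\Gamma(\mu,\nu)$ carried by $S$. Suppose also that only finitely many limbs are nonempty, or that $\mu(X)<\infty$.*

*Then $S$ carries at most one $\gamma\in\Gamma(\mu,\nu)$. If it exists, it is extremal in $\Gamma(\mu,\nu)$, and $\gamma=\sum_k\gamma_k$, where*
$$\gamma_k=(F_k)_\#\eta_k,\qquad \eta_k=\big(m_k-(p_k)_\#\gamma_{k+1}\big)\big|_{D_k},\tag{3}$$
*and $f_k$ is $\eta_k$-measurable. If $L_k=\emptyset$ for $k>n$, then $\gamma_k=0$ for $k>n$, and (3) determines $\gamma_n,\dots,\gamma_1$ in turn.*

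The proof in [1] first derives (3), then treats finite systems by recursion, and finally treats infinite systems by truncation and error estimates. We get uniqueness in both cases directly: the discrepancy between two plans cannot decrease from one limb to the next, yet it tends to zero.

**Proof.** The limb $L_j$ lies in $I_j\times I_{j-1}$ for odd $j$, and in $I_{j-1}\times I_j$ for even $j$. Hence the limbs are disjoint, and
$$S\cap p_k^{-1}(I_k)=L_k\sqcup L_{k+1}.\tag{4}$$
Also, $p_k$ is injective on $L_k$, with inverse $F_k$.

*Uniqueness.* Let $S$ carry $\gamma,\gamma'\in\Gamma(\mu,\nu)$. The measure $\rho=\gamma+\gamma'$ is $\sigma$-finite, and the limbs are $\rho$-measurable. Define
$$d_k=\sup\big\{|\gamma(E)-\gamma'(E)|:\ E\subset L_k\text{ is }\rho\text{-measurable},\ \rho(E)<\infty\big\}.$$
By $\sigma$-finiteness of $m_k$ and inner regularity, the supremum is unchanged if taken only over compact $K\subset L_k$ with $m_k(p_k(K))<\infty$.

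For such a $K$, (4) shows that the cylinder $p_k^{-1}(p_k(K))$ meets $S$ in $K\sqcup K^+$, where $K^+$ is the intersection of the cylinder with $L_{k+1}$. Thus
$$\gamma(K)+\gamma(K^+)=m_k(p_k(K))=\gamma'(K)+\gamma'(K^+).$$
All terms are finite, so
$$|\gamma(K)-\gamma'(K)|=|\gamma(K^+)-\gamma'(K^+)|\le d_{k+1}.$$
Hence $d_k\le d_{k+1}$. But $d_k\le\rho(L_k)$, which tends to zero under either hypothesis. So every $d_k$ is zero, and $\gamma=\gamma'$ by $\sigma$-finiteness.

*Extremality.* If $\gamma$ is a proper convex combination of two plans, then $S$ carries both, so they coincide.

*The formula.* Let $\gamma_k=\gamma|_{L_k}$ and $\eta_k=(p_k)_\#\gamma_k$, so that $\gamma=\sum_k\gamma_k$. Choose a $\sigma$-compact set $C_k\subset L_k$ carrying $\gamma_k$. For closed $H\subset X\times Y$, the set
$$p_k(C_k)\cap F_k^{-1}(H)=p_k(C_k\cap H)$$
is $\sigma$-compact. So $F_k$ and $f_k$ are Borel on the set $p_k(C_k)$, which carries $\eta_k$. In particular they are $\eta_k$-measurable. Since $F_k\circ p_k$ is the identity on $C_k$, we have $\gamma_k=(F_k)_\#\eta_k$.

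Finally, subtracting on sets of finite $m_k$-measure gives
$$m_k-(p_k)_\#\gamma_{k+1}=\eta_k+\sum_{j\ne k,k+1}(p_k)_\#\gamma_j.$$
The first term on the right is carried by the Borel set $p_k(C_k)\subset D_k$. The others are carried by the Borel sets $p_k(C_j)$, which miss $D_k$ by (4). So $D_k$ is measurable for this measure, and the restriction to $D_k$ is $\eta_k$. This proves (3), and the recursion follows. ∎

**Remark (why the spaces are Borel).** Definition 4.1 of [1] requires $X$ and $Y$ to be Borel, while the statement of Theorem 4.2 there says only "subsets". We have followed the definition, because the theorem fails for arbitrary subsets, even with one limb.

To see this, let $X=\mathbb R/\mathbb Z$ with Lebesgue measure $\lambda$, and let $\theta$ be irrational. Choose a set $R$ of representatives for the cosets of $\theta\mathbb Z$ in $X$, and put $Y=R+2\theta\mathbb Z$. Then $X=Y\sqcup(Y+\theta)$.

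The difference set of $Y+\theta$ misses the dense set $\theta+2\theta\mathbb Z$. By Steinhaus's theorem, the difference set of a set of positive measure contains a neighbourhood of $0$. So $Y+\theta$ has inner measure zero. Consequently $\nu(H\cap Y)=\lambda(H)$, for Borel $H\subset X$, defines a Borel probability measure on $Y$.

The closed subset $\{(x,y):x-y\in\{0,\theta\}\}$ of $X\times Y$ is a graph over $X$. Yet it carries two different members of $\Gamma(\lambda,\nu)$, namely the images of $\nu$ under $y\mapsto(y,y)$ and $y\mapsto(y+\theta,y)$.

## References

1. N. Ahmad, H. K. Kim and R. J. McCann, *Optimal transportation, topology and uniqueness*, Bull. Math. Sci. 1 (2011), 13–32. Statement numbers refer to arXiv:1008.4419.
2. M. A. Ahmadpoor and A. Moameni, *Stratified Monge–Kantorovich optimal transport problems*, arXiv:2404.13616.
3. T. Champion and L. De Pascale, *On the twist condition and c-monotone transport plans*, Discrete Contin. Dyn. Syst. 34 (2014), 1339–1353.
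4. P.-A. Chiappori, R. J. McCann and L. P. Nesheim, *Hedonic price equilibria, stable matching, and optimal transport: equivalence, topology, and uniqueness*, Econom. Theory 42 (2010), 317–354.
5. W. Gangbo and R. J. McCann, *The geometry of optimal transportation*, Acta Math. 177 (1996), 113–161.
6. W. Gangbo and R. J. McCann, *Shape recognition via Wasserstein distance*, Quart. Appl. Math. 58 (2000), 705–737.
7. K. Hestir and S. C. Williams, *Supports of doubly stochastic measures*, Bernoulli 1 (1995), 217–243.
8. S. Li, M. Magnabosco and T. Schultz, *Metric conditions that guarantee existence and uniqueness of optimal transport maps*, arXiv:2410.22567.
9. A. Moameni, *Supports of extremal doubly stochastic measures*, Canad. Math. Bull. 59 (2016), 381–391.
10. A. Moameni and L. Rifford, *Uniquely minimizing costs for the Kantorovitch problem*, Ann. Fac. Sci. Toulouse Math. (6) 29 (2020), 507–563.
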